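# The Morse index theorem for conformal metrics that degenerate at an arbitrary rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giambò, Giannoni and Piccione proved a Morse index theorem for geodesics with one end on a regular hypersurface where a conformal factor has a simple zero. We prove the theorem under a one-sided convexity condition. The condition allows every monotone rate of vanishing, variable order, critical energy levels, and zero sets with corners or of higher codimension. Both ends of the geodesic may be singular. We show that the one-sided bound is sharp, and we decide when the index is finite at every energy of a Morse–Bott potential. We also prove a collar theorem: for vanishing of order at least two, the distance to the zero set is $C^2$ in a punctured neighbourhood of that set, even if the set has corners.

## 1. Introduction

Let $(M,g)$ be a Riemannian manifold of dimension $N\ge2$, with $g$ of class $C^2$. Let $\Omega\subset M$ be open and put $Z=\partial\Omega$. Let $n$ be continuous on $\overline\Omega$, positive and $C^2$ on $\Omega$, and zero on $Z$. We study the metric
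$$g_*=n^2g .$$
The Jacobi metric of a potential $V$ at energy $E$ is the case $\Omega=\{V<E\}$, $n^2=(E-V)/2$. The word *geodesic* refers to $g_*$. Norms, derivatives and the curvature tensor $R$ refer to $g$.

### 1.1. Known results

Giambò, Giannoni and Piccione [1, Theorem 4.10] assume that $V$ is $C^2$, that $E$ is a regular value, and that $\overline\Omega$ is compact. For a geodesic from $Z$ to a point of $\Omega$, they prove that the index is finite and equals the number of points conjugate to $Z$. Under the same hypotheses, they identify conjugate points with critical values of a normal exponential map and prove $C^2$ regularity results for the distance to $Z$ [2]. Both papers rest on asymptotics at a simple zero, which go back to Seifert [3]. The index estimates for brake orbits in [4] also assume a regular energy.

For orbits asymptotic to hyperbolic equilibria, there are index theorems for the time-parametrized action [5]. Smoothness of the distance near a nondegenerate maximum of $V$ is classical [6].

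There is also an index theory for singular Sturm–Liouville problems, from Morse and Leighton [7] to the recent papers [8, 9]. It takes the linear operator as given. Our concern is geometric: which degenerations of a metric force the index to be finite, and which Jacobi fields belong to the free endpoint problem. To my knowledge, the results below are new outside the nondegenerate situations just listed.

### 1.2. The hypothesis

Call $p\in Z$ **tame** if one of the following holds on $U\cap\Omega$, for some neighbourhood $U$ of $p$.

**(T1)** $\nabla n=\lambda X$, where $\lambda\ge0$ and $X$ is a $C^1$ vector field such that, for some constant $A\ge1$ and all vectors $\zeta$,
$$A^{-1}\le|X|\le A,\qquad \langle\nabla_\zeta X,\zeta\rangle\ge-A|\zeta|^2. \tag{1}$$

**(T2)** $dn\ne0$, and $\operatorname{Hess}n\ge0$ on $\ker dn$. In this case we put $X=\nabla n$ and $\lambda=1$.

No derivative is required to extend to $Z$.

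**Example 1 (arbitrary rate).** Let $n=w(\rho)$, where $w$ is any positive nondecreasing $C^2$ function on $(0,\infty)$ with $w(0+)=0$. Suppose that $\rho\in C^2(\Omega)$, that $|\nabla\rho|$ lies between positive constants, and that $\operatorname{Hess}\rho$ is bounded below. Then (T1) holds with $X=\nabla\rho$.

The setting of [1] is $\rho=E-V$, $w(x)=\sqrt{x/2}$. Other allowed profiles near $0$ include all positive powers, $e^{-1/x}$ and $1/|\log x|$. The function $\rho$ may be the distance to a smooth submanifold of any codimension in a smooth metric. It may also be $\big(\sum_i(|x_i|-1)_+^3\big)^{1/3}$ on the exterior of a cube in $\mathbb R^N$.

**Example 2 (variable order).** Let $n=\rho^{b}$, where $\rho$ and $b>0$ are $C^2$ functions near $p$ in $M$, and $d\rho(p)\neq0$. Put $X=e^{\sqrt\rho}(b\nabla\rho+\rho\log\rho\,\nabla b)$, a positive multiple of $\nabla n$. Then
$$e^{-\sqrt\rho}\langle\nabla_\zeta X,\zeta\rangle=\frac{b\,d\rho(\zeta)^2}{2\sqrt\rho}+\log\rho\;d\rho(\zeta)\,db(\zeta)+O(|\zeta|^2).$$
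Completing the square gives (T1), because $\sqrt\rho\log^2\rho$ is bounded.

**Example 3 (degenerate maxima).** Every concave $C^2$ potential on $\mathbb R^N$ satisfies (T2) at $E=\max V$. An instance is $V=-x^2-y^4$.

### 1.3. The index form

We parametrize geodesics by $g$-arclength $r$. Write $T=\gamma'$ and $\kappa=\nabla_TT$, and let $\perp$ denote the component normal to $T$. The geodesic equation is
$$\nabla_T(nT)=\nabla n,\qquad\text{that is,}\qquad n\kappa=(\nabla n)^\perp. \tag{2}$$
For a normal field $u$, put $u'=(\nabla_Tu)^\perp$. The second variation of $g_*$-length has density
$$q(\xi)=n|(\nabla_T\xi)^\perp|^2-n\langle R(\xi,T)T,\xi\rangle+2\,dn(\xi)\langle\nabla_T\xi,T\rangle+\operatorname{Hess}n(\xi,\xi).$$
We use the same letter for a quadratic form and its polarization.

On normal fields, $q(u)=n|u'|^2-\langle Ku,u\rangle$ with $K$ continuous and symmetric. A *Jacobi field* means a normal solution of $(nJ')'+KJ=0$. These are the usual Jacobi fields of $g_*$ orthogonal to $\gamma$. They carry the symplectic form $n(\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle)$.

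Let $\gamma:(0,\ell)\to\Omega$ be a geodesic with $\ell<\infty$ and with limits at both ends. An end is *regular* if its limit lies in $\Omega$, and *singular* otherwise. Suppose that the singular ends are tame. A field $\xi\in H^1_{\rm loc}$ is **admissible** if:

- at a regular end, it is $H^1$ up to the end and vanishes there;
- near a singular end, $\xi\perp X$, and both $n|(\nabla_T\xi)^\perp|^2$ and $q(\xi)$ are integrable.

The condition $\xi\perp X$ says that the variation slides along the level sets of $n$. It replaces the condition $\xi(0)\in T_pZ$, which may have no meaning here.

We shall see that $I=\int_0^\ell q(\xi)\,dr$ depends only on $u=\xi^\perp$, and that these normal parts form a vector space. We call them admissible too. Let $\operatorname{ind}\gamma$ and $\operatorname{nul}\gamma$ be the index and nullity of $I$ on this space.

If $0$ is singular, let $\Lambda_-$ be the space of Jacobi fields satisfying the natural boundary condition there. This means that they are admissible at $0$ and $I$-orthogonal to all admissible fields vanishing near $\ell$. The multiplicity of $\gamma(r)$ as a point *conjugate* to this end is
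$$m_-(r)=\dim\{J\in\Lambda_-:J(r)=0\}.$$
If $\ell$ is singular, define $\Lambda_+$ and $m_+$ in the same way.

### 1.4. Results

**Theorem A (index theorem).** *Suppose that $0$ is a tame singular end of $\gamma$.*

1. *The space $\Lambda_-$ is Lagrangian, of dimension $N-1$. Its elements are bounded near $0$, and $m_-(r)=0$ for small $r$.*
2. *If $\ell$ is regular, then*
$$\operatorname{ind}\gamma=\sum_{0<r<\ell}m_-(r)<\infty,\qquad \operatorname{nul}\gamma=m_-(\ell).$$
3. *If $\ell$ is singular and tame, each end has finitely many conjugate points. Choose $s$ with $m_-(s)=m_+(s)=0$, and define symmetric maps $S_\pm$ by $J'(s)=S_\pm J(s)$ for $J\in\Lambda_\pm$. Then*
$$\operatorname{ind}\gamma=\sum_{r<s}m_-(r)+\sum_{r>s}m_+(r)+\operatorname{ind}(S_--S_+),\qquad \operatorname{nul}\gamma=\dim(\Lambda_-\cap\Lambda_+).$$
4. *If $\int_0dr/n=\infty$, then $\Lambda_-$ consists of all Jacobi fields bounded near $0$. Moreover, the index in parts 2 and 3 is unchanged if one uses only fields vanishing near $0$.*

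Section 4 checks that our index and multiplicities agree with those of [1] in its setting. Thus part 2 contains the main theorem of [1].

The next theorem gives $\Lambda_-$ a geometric meaning. It uses a uniform version of Example 1.

**(S)** There are a continuous $\rho:\overline\Omega\to[0,\infty)$ with zero set $Z$, and $\delta_0>0$, such that $\{\rho\le\delta_0\}$ is compact. On $\{0<\rho<\delta_0\}$, the function $\rho$ is $C^2$, the field $X=\nabla\rho$ satisfies (1), and $n=w(\rho)$ with $w\in C^2(0,\delta_0)$ and $w'\ge0$.

A *ray* is a geodesic of finite $g$-length issuing from $Z$. Let $d(y)$ be the infimum of the $g_*$-lengths of locally Lipschitz curves $c:(0,1]\to\Omega$ with $c(1)=y$ and $\rho(c(s))\to0$ as $s\to0$.

**Theorem B (collar theorem).** *Assume (S). For some $\delta>0$, the following hold on $\mathcal C=\{0<\rho<\delta\}$.*

1. *Each $y\in\mathcal C$ is the endpoint of exactly one ray contained in $\mathcal C$. This ray has $g_*$-length $d(y)$, and $d\in C^{1,1}_{\rm loc}(\mathcal C)$.*
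2. *Suppose that $\int_0dx/w(x)=\infty$, or that $\operatorname{Hess}\rho$ is bounded. Then $d\in C^2(\mathcal C)$, and $\Lambda_-$ consists of the normal parts of the variation fields through rays. Hence the points conjugate to $Z$ are, with multiplicity, the focal points of the level hypersurfaces of $d$ in $\mathcal C$.*

The first alternative in part 2 holds whenever $n^2=O(\rho^2)$. It requires no smoothness of $Z$.

**Theorem C (all energies).** *Let $V$ be a smooth Morse–Bott function and let $E$ be arbitrary. Let $\gamma$ be a geodesic of the Jacobi metric, each end of which is regular or converges to a point of $Z$. Finite $g$-length is not assumed.*

*If some end converges to a critical point $p\in Z$ at which $\operatorname{Hess}V$ has a positive eigenvalue, then the index is infinite, already on compactly supported fields. Otherwise $\gamma$ has finite $g$-length and its singular ends are tame, so its index is finite and Theorem A applies at those ends.*

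**Theorem D (sharpness).** *Let $\Theta:(0,\infty)\to(0,\infty)$ be nonincreasing with $\Theta(0+)=\infty$. On the Euclidean half-plane $\{x>0\}$ there is a factor $n=w(\rho)$, with $\rho$ smooth and $w$ smooth and increasing, such that*
$$\tfrac12\le|\nabla\rho|\le\tfrac32,\qquad |\operatorname{Hess}\rho|\le\Theta(x),$$
*and such that $(0,1]\times\{0\}$ is a ray of infinite index on compactly supported fields.*

So the constant lower bound on $\nabla X$ in (1) cannot be replaced by a bound that diverges at $Z$, however slowly.

The proofs use the classical devices of adding an exact derivative to the second variation and of embedding a geodesic in a field of extremals. The main observation concerns fields tangent to the level sets of $n$. For them the derivative of $\lambda$ drops out of $q$, and the remaining singular first-order term has a favourable sign. No asymptotic expansion of the geodesic is needed.

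## 2. The index form near a tame end

Shrinking $U$ and enlarging $A$, we assume in both cases (T1) and (T2) that $A\ge1$ bounds the absolute values of the sectional curvatures of $g$. Put
$$a=\langle T,X\rangle,\qquad k_0=65A^6.$$
Call a geodesic arc *steep* if (T1) holds along it and $a\ge1/(4A)$, or if (T2) holds along it and $a>0$. On a steep arc, $n'=\lambda a\ge0$.

**Lemma 1.** *A geodesic defined on $(0,r_1]$ is steep in each of the following cases.*

- *It lies where (T1) holds, $r_1\le1/(4A^2)$, and either $n(0+)=0$ or it extends to $0$ with $a(0)\ge1/(2A)$.*
- *It lies where (T2) holds, and $n(0+)=0$.*

*Proof.* In the first case, (1) and (2) give
$$(na)'=\lambda|X|^2+n\langle\nabla_TX,T\rangle\ge |n'|/A-An.$$
With $\bar n=\sup_{(0,r]}n$, integration yields
$$(na)(r)\ge\frac{n(0+)}{2A}+\frac{\bar n-n(0+)}A-Ar\bar n\ge\frac{\bar n}{4A}.$$

In the second case, at a zero of $a=n'$ we would have
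$$n''=\operatorname{Hess}n(T,T)+|\nabla n|^2/n>0.$$
So every critical point of $n\circ\gamma$ is a strict local minimum. Since $n(0+)=0$, such a point would be preceded by a local maximum. Hence there is none, and $n'>0$. ∎

For any field $\xi=u+\tau T$ with $u$ normal, we have
$$\nabla_T\xi=(u'+\tau\kappa)+(\tau'-\langle\kappa,u\rangle)T,\qquad dn(\xi)=n\langle\kappa,u\rangle+\tau n'. \tag{3}$$
Differentiating $\nabla n=n'T+n\kappa$ gives
$$\operatorname{Hess}n(T,T)=n''-n|\kappa|^2,\qquad \operatorname{Hess}n(T,u)=\langle(n\kappa)'+n'\kappa,u\rangle.$$
Substitution in $q$ yields
$$q(u+\tau T)=q(u)+\big(2n\tau\langle\kappa,u\rangle+n'\tau^2\big)'. \tag{4}$$

On a steep arc, the unique field orthogonal to $X$ with normal part $u$ is $\hat u=u-a^{-1}\langle X,u\rangle T$. Since $\kappa=\lambda X^\perp/n$, formula (3) gives
$$(\nabla_T\hat u)^\perp=Du:=u'-Bu,\qquad Bu:=\frac{\lambda}{na}\langle X,u\rangle X^\perp .$$
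The operator $B$ is $C^1$, symmetric and **nonnegative**. It does not depend on the choice of $X$, since it equals $n\,\kappa\otimes\kappa/n'$ where $n'>0$ and vanishes elsewhere.

Put $\hat q(u)=q(\hat u)$. By (4) and $dn(\hat u)=0$,
$$\begin{aligned}\hat q(u)&=q(u)-(n\langle Bu,u\rangle)'\\&=n|Du|^2-n\langle R(u,T)T,u\rangle+\lambda\langle\nabla_{\hat u}X,\hat u\rangle.\end{aligned} \tag{5}$$
For a Jacobi field $J$ and a scalar function $\chi$, the first line of (5) gives
$$\hat q(J,u)=(n\langle DJ,u\rangle)',\qquad \hat q(\chi J)=n\chi'^2|J|^2+(\chi^2n\langle DJ,J\rangle)'. \tag{6}$$

Define a nonnegative quadratic form $h$ by
$$h(u)=\begin{cases}\lambda\big(\langle\nabla_{\hat u}X,\hat u\rangle+A|\hat u|^2\big)&\text{under (T1)},\\ \operatorname{Hess}n(\hat u,\hat u)&\text{under (T2)}.\end{cases}$$
Under (T1) we have $\lambda\le4An'$ and $|\hat u|\le|X||u|/a\le4A^2|u|$. So in both cases
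$$\big|\hat q(u)-n|Du|^2-h(u)\big|\le(k_0-1)(n+n')|u|^2. \tag{7}$$
Finally, set
$$e(u)=\tfrac12n|Du|^2+h(u)+(n+n')|u|^2 .$$
Then $|\hat q|\le k_0e$.

**Lemma 2.** *Let $k\ge k_0$, and consider a steep arc on $[\alpha,\beta]$ with $\beta-\alpha\le1/(9k)$. Every normal $H^1$ field satisfies*
$$\int_\alpha^\beta\hat q(u)+2k\,(n|u|^2)(\beta)\ \ge\ \int_\alpha^\beta e(u)+k\,(n|u|^2)(\alpha). \tag{8}$$
*If a Jacobi field satisfies $\langle DJ,J\rangle\ge-k|J|^2$ at $\alpha$, then on $[\alpha,\beta]$*
$$\langle DJ,J\rangle\ge-2k|J|^2,\qquad |J(r)|\le2|J(s)|\quad\text{for } r\le s. \tag{9}$$

*Proof.* Let $L=k+9k^2(r-\alpha)$, so that $k\le L\le2k$. Since $B\ge0$,
$$2L\langle u',u\rangle\ge2L\langle Du,u\rangle\ge-\tfrac12|Du|^2-8k^2|u|^2.$$
Therefore
$$(Ln|u|^2)'\ge k(n+n')|u|^2-\tfrac12n|Du|^2. \tag{10}$$
With (7), this gives $\hat q(u)+(Ln|u|^2)'\ge e(u)$, which proves (8).

Apply (8) to $J$ on $[\alpha,r]$ and use (6). This gives the first inequality in (9). It implies $(|J|^2)'\ge-4k|J|^2$, and the second inequality follows because $e^{2/9}<2$. ∎

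## 3. Proof of Theorem A

By Lemma 1, we can fix $r_1<\ell$ with $r_1\le1/(9k_0)$ such that $\gamma$ is steep on $(0,r_1]$.

**The form domain.** If $n|Du|^2$ is integrable near $0$, then so is $(n+n')|u|^2$. To see this, integrate (10) over $[\alpha,r_1]$, discard the boundary term at $\alpha$, and let $\alpha\to0$. By (7), the fields on $(0,r_1]$ that are admissible at $0$ therefore form exactly the space
$$\mathcal H=\Big\{u\in H^1_{\rm loc}:\int_0^{r_1}e(u)<\infty\Big\}.$$
The norm $(\int e)^{1/2}$ controls the $H^1$ norm on each $[\alpha,r_1]$. By Fatou's lemma, $\mathcal H$ is a Hilbert space.

For $s\ge r_1$, put
$$I_s(u)=\int_0^{r_1}\hat q(u)+(n\langle Bu,u\rangle)(r_1)+\int_{r_1}^sq(u).$$
By (5), this is unchanged when $r_1$ is decreased. By (4), $I=I_\ell$ if $\ell$ is regular. If $\ell$ is singular, $I$ is the sum of $I_s$ and its analogue from the other end. In particular, $I$ depends only on $u$.

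**Part 1.** For a Jacobi field $J$ and a field $u$, both admissible at $0$, (6) gives
$$I_s(J,u)=(n\langle J',u\rangle)(s)-\lim_{r\to0}n\langle DJ,u\rangle. \tag{11}$$
Thus $J\in\Lambda_-$ exactly when the limit vanishes for every such $u$.

Let $\mathcal H_0=\{u\in\mathcal H:u(r_1)=0\}$. The form $I_{r_1}$ is bounded on $\mathcal H$, and by (8) it is coercive on $\mathcal H_0$. By the Lax–Milgram theorem, $\mathcal H$ is the direct sum of $\mathcal H_0$ and its $I_{r_1}$-orthogonal complement.

Elements of the complement solve the Jacobi equation weakly, hence classically. By (11), the complement is $\Lambda_-$. So evaluation at $r_1$ is an isomorphism $\Lambda_-\to T(r_1)^\perp$. The same holds at every smaller value of $r_1$, so $m_-=0$ on $(0,r_1]$. Symmetry of $I_s$ and (11) show that $\Lambda_-$ is Lagrangian.

For $J\in\Lambda_-$ and $r\le r_1$, (6) and (8) give
$$(n\langle DJ,J\rangle)(r)=\int_0^r\hat q(J)\ge-2k_0(n|J|^2)(r). \tag{12}$$
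Hence $(|J|^2)'\ge-4k_0|J|^2$, and $J$ is bounded near $0$.

**Part 2.** Define the symmetric map $S$ by $J'(r_1)=SJ(r_1)$ for $J\in\Lambda_-$. The admissible space is the $I$-orthogonal sum of two subspaces. The first is $\mathcal H_0$, extended by zero, on which $I$ is positive definite. The second consists of the fields that agree with an element of $\Lambda_-$ on $(0,r_1]$. By (11), $I$ on the second subspace is the regular form
$$(n\langle Su,u\rangle)(r_1)+\int_{r_1}^\ell\big(n|u'|^2-\langle Ku,u\rangle\big),\qquad u\in H^1,\quad u(\ell)=0.$$

We apply the classical focal point theorem [10, Chapter III]. It states that this form has finite index, equal to the sum over $r\in(r_1,\ell)$ of the dimensions of the spaces
$$\{J\text{ Jacobi}:\ J'(r_1)=SJ(r_1),\ J(r)=0\},$$
and that its null space is the corresponding space for $r=\ell$. These dimensions are $m_-(r)$.

**Part 3.** By part 2 applied to subarcs, the conjugate points of each end are locally finite in $(0,\ell)$. So suitable values of $s$ are dense.

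The admissible space is the direct sum of three subspaces:

- the fields vanishing on $[s,\ell)$;
- the fields vanishing on $(0,s]$;
- the continuous fields that lie in $\Lambda_-$ to the left of $s$ and in $\Lambda_+$ to the right.

By (11) and its analogue at $\ell$, the sum is $I$-orthogonal. On the third subspace,
$$I(u)=n(s)\langle(S_--S_+)u(s),u(s)\rangle.$$
Part 2 computes the indices of the first two subspaces and shows that their nullities vanish. Also $\ker(S_--S_+)\cong\Lambda_-\cap\Lambda_+$. This proves both formulas and the finiteness of the index. Letting $s$ approach either end then bounds the total number of conjugate points.

**Part 4.** Put $t(r)=\int_r^{r_1}dr/n$, and let $u\in\mathcal H$. Since $B\ge0$, we have $|u|'\ge-|Du|$ almost everywhere. Hence, for $r<s\le r_1$,
$$|u(r)|\le|u(s)|+t(r)^{1/2}\Big(\int_0^sn|Du|^2\Big)^{1/2}.$$
It follows that $|u|^2=o(t)$ as $r\to0$.

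Let $\chi_j$ equal $1$ for $t\le j$, equal $0$ for $t\ge2j$, and be affine in $t$ in between. Then
$$\int n\chi_j'^2|u|^2\,dr=j^{-2}\int_j^{2j}|u|^2\,dt\longrightarrow0.$$
So $\chi_ju\to u$ in $\mathcal H$. This proves the assertion about the index.

Now let $J$ be a Jacobi field bounded near $0$. By (6), $\int_0^{r_1}\hat q(\chi_jJ)$ is bounded in $j$. By (8) and Fatou's lemma, $J\in\mathcal H$. The field $J$ is $I_{r_1}$-orthogonal to the elements of $\mathcal H_0$ that vanish near $0$, and these are dense in $\mathcal H_0$. Hence $J\in\Lambda_-$. ∎

## 4. Comparison with the definitions of [1]

Let $n^2=\rho/2$, where $\rho=E-V$ is $C^2$ near $p=\gamma(0)$ and $d\rho(p)\ne0$. Take $X=\nabla\rho$. The geodesics of [1] are of class $H^1$, so they have finite $g$-length. Lemma 1 gives $\rho\asymp r$, $n\asymp r^{1/2}$ and $n'\asymp r^{-1/2}$.

In a parallel frame, (2) gives
$$nT(r)=\int_0^r\lambda X=\Big(\int_0^r\lambda\Big)\big(X(r)+O(r)\big).$$
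Thus $X^\perp=O(r)$. Consequently $\kappa=X^\perp/(2\rho)$ and $B$ are bounded.

The form domain of [1] consists of the fields $\xi=u+\tau T$ with $\int n|\nabla_T\xi|^2dr<\infty$, $\xi(0)\in T_pZ$ and $\xi(\ell)=0$. Since $1/n$ is integrable, a field or function with finite weighted energy is bounded. By (3), the conditions at $0$ are therefore equivalent to
$$\int n|u'|^2<\infty,\qquad \int n\tau'^2<\infty,\qquad \tau(0)=0.$$
As $B$ and $\operatorname{Hess}\rho$ are bounded, the first condition is equivalent to $u\in\mathcal H$.

By Cauchy–Schwarz, $\tau^2=o(r^{1/2})$. So the boundary terms in (4) and (5) tend to zero at $0$. The index form of [1] is the Hessian of the energy. After changing variable from $g_*$-arclength to $r$, it reads
$$2\int_0^\ell\Big(q(\xi)+\frac{\big(n\langle\nabla_T\xi,T\rangle+dn(\xi)\big)^2}{n}\Big)dr=2I(u)+2\int_0^\ell\frac{((n\tau)')^2}{n}\,dr .$$
The last term is finite by Hardy's inequality, and it is positive definite in $\tau$.

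So the two forms have the same index and nullity on every initial subarc. By [1, Proposition 4.7], these nullities are the multiplicities of conjugate points used there. By Theorem A they equal $m_-$.

## 5. Proof of Theorem B

Take $A$ to bound the curvature on $\{\rho\le\delta_0\}$. Put $r_0=1/(18k_0)$, choose $0<\delta_1<\min(\delta_0,r_0/(4A))$, and set
$$\delta=\frac{\delta_1}{2A^2},\qquad W(x)=\int_0^xw,\qquad \Sigma_\varepsilon=\{\rho=\varepsilon\}.$$
Here $a=\rho'$. Consider a ray, or a geodesic leaving $\Sigma_\varepsilon$, $\varepsilon<\delta$, with $a\ge1/(2A)$. By Lemma 1, it continues as a steep arc up to the level $\delta_1$, which it reaches within $g$-length $r_0$.

The gradient lines of $\rho$ give $d\le AW(\rho)$. A curve from $Z$ that reaches the level $\delta_1$ has $g_*$-length at least $W(\delta_1)/A$. This is at least $2AW(\delta)$, by convexity of $W$. So in computing $d$ on $\mathcal C$ we need only curves in $\{\rho<\delta_1\}$.

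**Step 1: fields of extremals.** Let $0<\varepsilon<\delta$. Let $\psi$ be a $C^2$ function on $M$ with $|\psi|,|\nabla\psi|,|\operatorname{Hess}\psi|\le\frac12$ on $\{\rho\le\delta_0\}$. On $\Sigma_\varepsilon$, let
$$T_0=\nabla\psi+\mu X$$
be the unit vector with $\mu>0$. It is a $C^1$ field, with $\mu\le3A/2$ and $\langle T_0,X\rangle\ge1/(2A)$.

Consider the geodesics with initial velocities $T_0$. Moving the initial point in a direction $\zeta\in T\Sigma_\varepsilon$ produces a variation field whose normal part $J$ is a Jacobi field. At the initial point, $\hat J=\zeta$, and (3) gives $DJ=\nabla_\zeta T_0$. Hence at that point
$$\langle DJ,J\rangle=\operatorname{Hess}\psi(\zeta,\zeta)+\mu\operatorname{Hess}\rho(\zeta,\zeta)\ge-2A^2|\zeta|^2\ge-k_0|J|^2. \tag{13}$$
By (9), if $\zeta\ne0$ then $J$ has no zero up to the level $\delta_1$.

Parametrizing these geodesics by $\rho$ therefore gives a level-preserving local $C^1$ diffeomorphism
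$$\Sigma_\varepsilon\times[\varepsilon,\delta_1]\to\{\varepsilon\le\rho\le\delta_1\}.$$
By compactness it is a covering. It has one sheet over $\Sigma_\varepsilon$, and the gradient flow of $\rho$ shows that every component of the target meets $\Sigma_\varepsilon$. So it is a diffeomorphism.

For $y$ on the geodesic starting at $x\in\Sigma_\varepsilon$, define $d_{\varepsilon,\psi}(y)$ as $w(\varepsilon)\psi(x)$ plus the $g_*$-length from $x$ to $y$. The first variation formula gives $\nabla d_{\varepsilon,\psi}=nT$. So this function is $C^2$ and its gradient has norm $n$. Moreover,
$$|d_{\varepsilon,\psi}-d|\le w(\varepsilon)+AW(\varepsilon)\qquad\text{on }\{\varepsilon\le\rho<\delta\}. \tag{14}$$
For the upper bound on $d$, follow a gradient line from $Z$ to $x$ and then the geodesic. For the lower bound, integrate $\nabla d_{\varepsilon,\psi}$ along a competing curve, starting from its last visit to $\Sigma_\varepsilon$.

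**Step 2: every ray in $\mathcal C$ minimizes.** Along a ray,
$$a'=\langle\nabla_TX,T\rangle+\langle X,\kappa\rangle\ge-A+\frac{n'}{An}|X^\perp|^2 .$$
Since $a$ is bounded and $\int_0n'/n=\infty$, there are $r_j\to0$ with $X^\perp(r_j)\to0$.

Put $\varepsilon_j=\rho(\gamma(r_j))$. The component of $T(r_j)$ tangent to $\Sigma_{\varepsilon_j}$ tends to zero. For large $j$, it is therefore the gradient at $\gamma(r_j)$ of a function $\psi_j$ allowed in Step 1: use a cut-off linear function in a fixed chart about $\gamma(0)$.

After $r_j$, the ray then belongs to the field of extremals of $d_{\varepsilon_j,\psi_j}$. Letting $j\to\infty$ in (14) shows that its $g_*$-length up to any $y\in\mathcal C$ is $d(y)$.

**Step 3: Hessian bounds.** Write $d_\varepsilon=d_{\varepsilon,0}$ and $\nabla d_\varepsilon=nT_\varepsilon$. Differentiating $|\nabla d_\varepsilon|=n$ gives $\operatorname{Hess}d_\varepsilon(T_\varepsilon,\cdot)=dn$. So the Hessian is determined by $T_\varepsilon$ and the form
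$$P_\varepsilon(v)=\operatorname{Hess}d_\varepsilon(v,v)-n\langle Bv,v\rangle,\qquad v\perp T_\varepsilon.$$
By (3), the Jacobi fields of Step 1 satisfy $J'=\nabla_JT_\varepsilon$. Together with (9) and (13), this gives
$$P_\varepsilon(J,\cdot)=n\langle DJ,\cdot\rangle,\qquad P_\varepsilon\ge-2k_0n|\cdot|^2. \tag{15}$$

Fix a compact set $F\subset\mathcal C$ and $0<\sigma<\min_F\rho$. Let $\Gamma$ be a steep arc on $[\alpha,\beta]$ from $\Sigma_\sigma$ to a point of $F$. Its $g$-length is less than $r_0$. For a quadratic form $Q\ge-2k_0w(\sigma)|\cdot|^2$ at its initial point, consider
$$\min\Big\{Q(u(\alpha))+\int_\alpha^\beta\hat q(u)\ :\ u(\beta)=v\Big\}. \tag{16}$$
By (8) with $k=2k_0$, the functional is coercive on $\{u(\beta)=0\}$. By (6), the minimizer is the unique Jacobi field with
$$J(\beta)=v,\qquad n\langle DJ,\cdot\rangle=Q(J,\cdot)\ \text{ at }\alpha,$$
and the minimum is $(n\langle DJ,J\rangle)(\beta)$.

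Let $P_\Gamma^-(v)$ be the minimum for $Q=-2k_0w(\sigma)|\cdot|^2$. Let $P_\Gamma^+(v)$ be the minimum under the extra constraint $u(\alpha)=0$. Both come from uniquely solvable linear boundary value problems, so they depend continuously on the terminal unit vector of $\Gamma$. For fixed $F$ and $\sigma$, these terminal vectors form a compact set.

Now let $\varepsilon<\sigma$, and let $\Gamma$ be an arc of the field $T_\varepsilon$. By (15), the value of $P_\varepsilon$ at $\Gamma(\beta)$ is given by (16), with $Q$ the value of $P_\varepsilon$ at $\Gamma(\alpha)$. Hence
$$P^-_\Gamma\le P_\varepsilon\le P^+_\Gamma. \tag{17}$$
So $\operatorname{Hess}d_\varepsilon$ is bounded on $F$, uniformly in $\varepsilon$. By (14), $d_\varepsilon\to d$ in $C^1_{\rm loc}(\mathcal C)$, the limit is in $C^{1,1}_{\rm loc}(\mathcal C)$, and $|\nabla d|=n$.

The geodesic ending at $y\in\mathcal C$ with velocity $\nabla d/n=\lim T_\varepsilon$ is steep down to every positive level. It is therefore a ray. Conversely, Step 2 shows that every ray in $\mathcal C$ satisfies $(d\circ\gamma)'=n$, so its velocity is $\nabla d/n$. This proves part 1.

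**Step 4: convergence of the Hessians.** Along each ray, define $P_0$ by $P_0(J,\cdot)=n\langle DJ,\cdot\rangle$ for $J\in\Lambda_-$. By Section 3, in particular (12), it is a well-defined symmetric form on $\mathcal C$ satisfying (15). So the description by (16) and the bounds (17) also hold for $\varepsilon=0$, with $\Gamma$ an arc of a ray.

We claim that on $F$, for all $0\le\varepsilon<\sigma$,
$$0\le P_\varepsilon(v)-P^-_\Gamma(v)\le\omega(\sigma)|v|^2,\qquad\text{where }\omega(\sigma)\to0\text{ as }\sigma\to0. \tag{18}$$
Let $J$ be the minimizer for $P_\Gamma^-(v)$. By (9) with $k=2k_0$, we have $|J|\le2|v|$.

*Suppose that $\int_0dx/w=\infty$.* Let $\chi$ increase from $0$ to $1$ along $\Gamma$, affinely in $\int dr/n$. By (6),
$$P^+_\Gamma(v)\le\int_\alpha^\beta\hat q(\chi J)\le P_\Gamma^-(v)+4|v|^2\Big(\int_\alpha^\beta\frac{dr}n\Big)^{-1}.$$
The last integral is at least $A^{-1}\int_\sigma^{\min_F\rho}dx/w$. This proves (18).

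*Suppose that $\operatorname{Hess}\rho$ is bounded.* We first show that $P_\varepsilon\le Cw(\sigma)|\cdot|^2$ on $\Sigma_\sigma$, with $C$ independent of $\varepsilon$ and $\sigma$.

For $\varepsilon>0$, the value $P_\varepsilon(z)$ is a minimum as in (16) over the arc from $\Sigma_\varepsilon$ to $\Sigma_\sigma$. By the equality in (13), the initial form is $O(w(\varepsilon))$. For $\varepsilon=0$, the value is the minimum of $\int\hat q$ over admissible fields with terminal value $z$.

In either case, test with the solution of $Du=0$ that has terminal value $z$. Since $B\ge0$, we have $|u|\le|z|$. Thus $e(u)$ and $\hat q(u)$ are $O((n+n')|z|^2)$, and their integrals are $O(w(\sigma)|z|^2)$. This gives the asserted bound.

Testing (16) with $J$ now gives
$$P_\varepsilon(v)\le P_\Gamma^-(v)+4(C+2k_0)w(\sigma)|v|^2,$$
which proves (18) in this case too.

Extend all these forms by zero in the direction of the velocity. Since $T_\varepsilon\to\nabla d/n$ uniformly on $F$, the continuity of $P^-_\Gamma$ and (18) give
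$$\limsup_{\varepsilon\to0}\ \sup_F\|P_\varepsilon-P_0\|\le2\omega(\sigma)$$
for every small $\sigma$. Hence $\operatorname{Hess}d_\varepsilon$ converges locally uniformly, and $d\in C^2(\mathcal C)$.

In the limit, $\operatorname{Hess}d(J,v)=n\langle J',v\rangle$ for $J\in\Lambda_-$ and $v\perp T$, where $T=\nabla d/n$. Equivalently, $J'=\nabla_JT$. By (3), this first-order equation characterizes the normal parts of the variation fields through integral curves of $T$. Those curves are the rays, and they are orthogonal to the level sets of $d$. Both spaces of fields have dimension $N-1$, so they coincide. ∎

## 6. Proofs of Theorems C and D

### Proof of Theorem C

Let an end of $\gamma$ converge to $p\in Z$.

If $p$ is a regular point of $V$, put $\rho=E-V$. If $p$ is critical and $\operatorname{Hess}V(p)\le0$, the Morse–Bott lemma gives coordinates $(y,z)$ in which $E-V=|z|^2$. In that case put $\rho=|z|$, which is convex and Lipschitz in these coordinates.

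In both cases $\nabla\rho$ satisfies (1) near $p$, and $n$ is a constant multiple of $\rho^\nu$ with $\nu\in\{\frac12,1\}$. So $p$ is tame. By (2),
$$\rho''=\operatorname{Hess}\rho(T,T)+\frac\nu\rho\big(|\nabla\rho|^2-\rho'^2\big).$$
Thus $\rho''\ge1$ whenever $\rho$ is small and $|\rho'|\le1/(2A)$.

Suppose that the end has infinite $g$-length, and orient it so that $r\to+\infty$. Since $\rho\to0$, there are arbitrarily large $r$ with $|\rho'|<1/(2A)$. From such a point on, $\rho'$ increases to $1/(2A)$ and never falls below that value again. This contradicts $\rho\to0$. So the end has finite $g$-length.

Now let $p$ be critical, with $\operatorname{Hess}V(p)$ having a positive eigenvalue. Rescale $n$ so that $n^2=2(E-V)$. In the time $dt=dr/n$, the curve solves Newton's equation and $|\dot\gamma|=n\to0$. It tends to an equilibrium, so it does so in infinite time. Direct expansion gives
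$$n\,q(\xi)=|\nabla_t\xi|^2-\langle R(\xi,\dot\gamma)\dot\gamma,\xi\rangle-\operatorname{Hess}V(\xi,\xi)-\big(n\langle\nabla_T\xi,T\rangle-dn(\xi)\big)^2.$$

Choose a $C^1$ unit vector field $Y$ near $p$ with $\operatorname{Hess}V(Y,Y)\ge2c>0$. Since $\dot\gamma\to0$, any function $\chi(t)$ with compact support sufficiently far out satisfies
$$\int q(\chi Y)\,dr\le\int(\dot\chi^2-c\chi^2)\,dt.$$
The right side is negative for a sine arch on an interval longer than $\pi/\sqrt c$. There are infinitely many disjoint such intervals. By (4), passing to normal parts does not change the integrals. So the index is infinite. ∎

### Proof of Theorem D

Let $\varphi(x,y)=-\frac12y^2\eta(x,y)$, where $\eta\ge0$ is smooth, supported in the unit disc, and equal to $1$ on the disc of radius $\frac12$. Let $C$ bound $|\varphi|$, $|\nabla\varphi|$ and $|\operatorname{Hess}\varphi|$.

Put $x_0=1$. For $j\ge1$, choose $0<x_j<x_{j-1}/8$ so small that
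$$H_j:=\Theta(2x_j)/C\ge20/x_{j-1}.$$
Then choose $0<\varepsilon_j\le x_j/2$ with $CH_j\varepsilon_j\le\frac12$. Define
$$\rho(x,y)=x+\sum_{j\ge1}H_j\varepsilon_j^2\,\varphi\Big(\frac{x-x_j}{\varepsilon_j},\frac y{\varepsilon_j}\Big).$$
The summands have disjoint supports. We have $x/2\le\rho\le x$, and the stated bounds on $\nabla\rho$ and $\operatorname{Hess}\rho$ hold. On the $x$-axis,
$$\rho=x,\qquad\nabla\rho=\partial_x,\qquad\rho_{yy}\le0,$$
and $\rho_{yy}=-H_j$ for $|x-x_j|\le\varepsilon_j/2$.

Put $c_1=1$ and $c_{j+1}=c_jx_j/4$. Choose a smooth increasing $w$ on $(0,\infty)$ with
$$w(x_j-\varepsilon_j/2)=2c_{j+1},\qquad w(x_j+\varepsilon_j/2)=c_j .$$
This is possible because $c_{j+1}<2c_{j+1}<c_j$, and it gives $w(0+)=0$. By (2), the axis is a geodesic for $n=w(\rho)$. Along it,
$$q(u\,\partial_y)=wu'^2+w'\rho_{yy}u^2.$$

For $j\ge2$, let $u_j$ equal $1$ on $[3x_j/4,5x_j/4]$, vanish outside $[x_j/2,x_{j-1}/2]$, and be affine on the two remaining intervals. On the left interval $w\le2c_{j+1}$. On the right interval, whose length is at least $x_{j-1}/4$, we have $w\le2c_j$. Hence
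$$\int q(u_j\partial_y)\le\frac{8c_{j+1}}{x_j}+\frac{8c_j}{x_{j-1}}-H_j(c_j-2c_{j+1})\le\frac{(10-18)\,c_j}{x_{j-1}}<0 .$$
The supports of the $u_j$ have disjoint interiors, so the index is infinite. ∎

## References

1. R. Giambò, F. Giannoni, P. Piccione, *Morse theory for geodesics in singular conformal metrics*, arXiv:1406.0644.
2. R. Giambò, F. Giannoni, P. Piccione, *On the normal exponential map in singular conformal metrics*, arXiv:1503.05804.
3. H. Seifert, *Periodische Bewegungen mechanischer Systeme*, Math. Z. 51 (1948), 197–216.
4. L. Asselle, X. Hu, A. Portaluri, L. Wu, *Non-minimality and instability of brake orbits for natural Lagrangians on Riemannian manifolds*, arXiv:2307.06105.
5. X. Hu, A. Portaluri, L. Wu, Q. Xing, *Morse index theorem for heteroclinic, homoclinic and halfclinic orbits of Lagrangian systems*, arXiv:2004.08643.
6. B. Helffer, J. Sjöstrand, *Multiple wells in the semi-classical limit I*, Comm. Partial Differential Equations 9 (1984), 337–408.
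7. M. Morse, W. Leighton, *Singular quadratic functionals*, Trans. Amer. Math. Soc. 40 (1936), 252–286.
8. X. Hu, A. Portaluri, L. Wu, *Index theory for singular Lagrangian systems and Bessel-type differential operators*, arXiv:2511.00948.
9. Y. Ou, C. Zhang, *Morse index theorems for Sturm–Liouville operators on the real line and half-lines*, arXiv:2612.04892.
10. M. Morse, *The Calculus of Variations in the Large*, Amer. Math. Soc. Colloquium Publications 18, 1934.
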